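\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\A}{\mathcal A}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Closest Spacing of Eigenvalues: The Whole Upper Tail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How likely is it that no two eigenvalues of a random matrix lie within a given distance? Vinson's theorem and its successors answer this when the distance is comparable to the typical closest spacing. For the circular $\beta$-ensemble, with any $\beta>0$, we find the probability up to a factor $1+o(1)$, uniformly over all distances for which it is positive. It is an exponential in the matrix size, times an explicit Gamma factor which matters only near close packing. For the unitary ensembles and intervals $I_n$ considered by Vinson, we find the first correction to the limit law $e^{-x^3}$. We show that this law is asymptotically exact up to $x=o((n|I_n|)^{2/15})$, and no further.
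\end{abstract}
\maketitle

\section{Introduction}

Let $Z_n$ be the closest spacing between the eigenangles of a random $n\times n$ unitary matrix. Vinson \cite{Vin} proved that for fixed $x$
\[
\Pr\big(Z_n\,(n^4/72\pi)^{1/3}>x\big)\to e^{-x^3},
\]
and obtained the same law in the bulk of a universal class of Hermitian ensembles. The rescaled variable takes values up to order $n^{1/3}$. We ask what happens on the rest of that range.

The limit law says that close pairs behave like independent rare events. This picture fails once we forbid a positive fraction of the mean spacing. The eigenvalues then form a dense gas of hard rods with a long range interaction, and the probability is a ratio of partition functions. We estimate this ratio including its constant factor.

\subsection{Statement of the Main Theorem}

The circular $\beta$-ensemble has density proportional to $\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|^\beta$. The case $\beta=2$ is the CUE. Since $Z_n\le 2\pi/n$, the entire distribution of $Z_n$ is described by
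\[
P_n(s)=\Pr(Z_n>2\pi s/n),\qquad 0\le s<1 .
\]
We write
\[
t=1-s,\qquad \tau=\frac{\beta nt^2}{2},\qquad
\Gamma^*(\tau)=\frac{\Gamma(1+\tau)}{\sqrt{2\pi\tau}\,(\tau/e)^\tau}.
\]

\begin{thm}[Main Theorem, circular version]\label{circ}
Fix $\beta>0$. There are a convex nondecreasing function $f_\beta:[0,1)\to[0,\infty)$ and a constant $C$ such that, as $n\to\infty$, uniformly for $0\le s<1$,
\[
P_n(s)=\Gamma^*(\tau)\,e^{-nf_\beta(s)}\,\big(1+O(\delta_n)\big),
\]
where
\[
\delta_n=(\log n)^C\Big(n^{-\beta}+\min\Big\{\frac1{nt^2},\,n^{-1/8}\Big\}\Big).
\]
As $t\to0$,
\begin{equation}\label{fone}
f_\beta(1-t)=\log\frac{(\beta/2e)^{\beta/2}}{t\,\Gamma(1+\beta/2)}
+\frac{\beta t^2}{2}\big(2-\log(\pi\beta t^2)\big)+O(t^{5/2}).
\end{equation}
\end{thm}

For large $\tau$ we have $\Gamma^*(\tau)=1+O(1/\tau)$. So for fixed $s$ the theorem gives $P_n(s)\sim e^{-nf_\beta(s)}$, with no power of $n$ and with constant exactly $1$. The Gamma factor appears when $1-s=O(n^{-1/2})$.

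The universal unitary ensemble (UUE) has eigenvalue density proportional to $\prod_{j<k}(\lambda_j-\lambda_k)^2e^{-n\sum V(\lambda_j)}$. We make the assumptions of \cite{Vin}. The potential $V$ is real analytic and regular, $V(x)/\log(1+x^2)\to\infty$ as $|x|\to\infty$, and the equilibrium measure $\Psi(x)dx$ is supported on one interval $[a,b]$. This includes the GUE.

\begin{thm}[Main Theorem, universal version]\label{univ}
Consider either the UUE with an interval $I_n\subset[a+\epsilon,b-\epsilon]$, or the CUE with $\Psi=1/2\pi$ and $I_n$ an arc or the whole circle. Suppose $M=n|I_n|\ge2$. Let $Z_n$ be the closest spacing among pairs with midpoint in $I_n$. There is $c>0$ such that, for large $n$ and all $\sigma>0$ with $\sigma^3\log M\le c$,
\[
\log\Pr\Big(Z_n>\frac\sigma n\Big)
=-\frac{\pi^2n\sigma^3}{9}\int_{I_n}\Psi^4
+\frac{2\pi^4n\sigma^5}{225}\int_{I_n}\Psi^6
+O(\sigma^3+M\sigma^6\log M).
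\]
The constants depend only on $V$ and $\epsilon$.
\end{thm}

\begin{cor}\label{range}
Suppose also that $M\to\infty$, and put $X_n=Z_n\big(\frac{\pi^2n^4}9\int_{I_n}\Psi^4\big)^{1/3}$. Then $\Pr(X_n>x)\sim e^{-x^3}$ uniformly for $0\le x\le x_n$ if and only if $x_n=o(M^{2/15})$. Moreover, as $s\to0$,
\[
f_2(s)=\frac{\pi^2}{9}s^3-\frac{2\pi^4}{225}s^5+O\big(s^6\log(1/s)\big).
\]
\end{cor}

We have no closed formula for $f_\beta$. For proper arcs and for the UUE, we do not treat $\sigma$ beyond the range in Theorem~\ref{univ}.

\subsection{Overall Strategy}

We do not construct $f_\beta$ in advance. We compare ensembles of comparable sizes, and $f_\beta$ emerges from the comparison.

\begin{thm}[Linearity Theorem]\label{lin}
For large $N$ and $0\le s<1$ there is a number $A=A(N,s)$ such that
\[
\log\frac{P_n(s)}{\Gamma^*(\beta nt^2/2)}=-nA+O(\delta_N)
\qquad\text{for all } N\le n\le2N .
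\]
The implied constant depends only on $\beta$.
\end{thm}

To prove this, we cut off the interaction at a range slightly below $N$. The logarithm of the resulting partition function is linear in $n$ to high accuracy. Restoring the long range part essentially affects only the lowest Fourier modes, whose variances we can compute.

For Theorem~\ref{univ} we estimate the logarithmic derivative of the probability in $\sigma$. The key step is that removing a particle from a determinantal state hardly changes the probability of having no close pair, however small that probability is.

\subsection{Proof that the Linearity Theorem implies Theorem \ref{circ}}

Fix $s$ and let $\ell_n=-n^{-1}\log(P_n(s)/\Gamma^*(\tau))$. Then $|\ell_n-\ell_N|\le C\delta_N/N$ for $N\le n\le2N$. Since $\delta_{2^jN}\le(j+1)^C\delta_N$, summing over dyadic ranges extends this bound to all $n\ge N$. Hence $\ell_n$ has a limit $f_\beta(s)$, and
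\[
N|\ell_N-f_\beta(s)|\le C\delta_N .
\]
This is the asserted formula.

In particular $f_\beta=-\lim n^{-1}\log P_n$, so $f_\beta$ is nonnegative and nondecreasing. It is convex by \eqref{ratio} below and Pr\'ekopa's theorem. Finally, \eqref{fone} follows by comparing the formula just proved with \eqref{dyson} and \eqref{dense} at $n=N=\lfloor t^{-16/7}\rfloor$. \qed

\subsection{Outline of Paper}

Sections 2--5 prove the Linearity Theorem. Section 6 proves Theorem~\ref{univ} and Corollary~\ref{range}. The Appendix states the convexity inequalities that we use.

Vinson's theorem has been extended in several directions. Poisson limits for the smallest gaps were found by Soshnikov \cite{Sos} for translation invariant determinantal processes, by Ben Arous and Bourgade \cite{BB} for the CUE and GUE, and by Shi and Jiang \cite{SJ} for the UUE. See \cite{FG} for several-matrix models and \cite{Bou} for Wigner matrices. The closest work on the circular $\beta$-ensemble is by Feng and Wei \cite{FW}, for integer $\beta$, and by Xu \cite{Xu}, for all $\beta>0$. These are limit laws on the typical scale, which on the circle is $s\asymp n^{-1/(\beta+1)}$. Combined with Theorem~\ref{circ}, Xu's result identifies the leading term of $f_\beta$ at $0$ for every $\beta$.

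Several of our tools are borrowed. The use of convexity for log-gases follows \cite{BEY}, and Boursier \cite{Brs} studied decay of correlations on the circle in gap coordinates. Our covariance bound is that of Helffer and Sj\"ostrand \cite{HS}, with exponential weights as in \cite{CT}. The easy half of \eqref{palm} is a case of the stochastic domination of determinantal processes \cite{Lyo}.

\section{Case 1: The Circular Ensembles}

\subsection{Gap Coordinates}

Give the circle length $n$. Starting from a uniformly chosen eigenvalue, call the gaps $1+z_1,\dots,1+z_n$. Their deviations sum to zero: $S:=\sum z_i=0$.

A \emph{block} $J$ of length $|J|=k\ge1$ is a run $(i,\dots,i+k-1)$ of indices modulo $n$. There are $n$ blocks of each length, and $k$ may exceed $n$. Put $z(J)=z_i+\dots+z_{i+k-1}$, and define the convex function
\[
H(z)=\sum_J\phi_{|J|}(z(J)),\qquad \phi_k(v)=\frac vk-\log\Big(1+\frac vk\Big).
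\]

The terms $v/k$ cancel among the blocks of each length. Two eigenvalues which are $d$ places apart, at arc distance $y$, account for blocks of lengths $d+jn$ and $n-d+jn$, $j\ge0$. By Euler's product these contribute $\sin(\pi y/n)/\sin(\pi d/n)$ to $e^{-H}$. Therefore $\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|=n^{n/2}e^{-H}$, and
\begin{equation}\label{ratio}
P_n(s)=\frac{Y_n(t)}{Y_n(1)},\qquad
Y_n(t)=\int_{S=0,\ \min z_i>-t}e^{-\beta H}\,dz_1\cdots dz_{n-1}.
\end{equation}
Dyson's integral \cite{For} and Stirling's formula give
\begin{equation}\label{dyson}
Y_n(1)=\frac{n^n}{n!}\,\frac{\Gamma(1+\beta n/2)}{n^{\beta n/2}\,\Gamma(1+\beta/2)^n}
=\sqrt{\frac\beta2}\left(\frac{e\,(\beta/2e)^{\beta/2}}{\Gamma(1+\beta/2)}\right)^{n}\big(1+O(n^{-1})\big).
\end{equation}

Let $\hat z(\theta)=n^{-1/2}\sum_jz_je^{-ij\theta}$ for $\theta\in\frac{2\pi}n\mathbb Z\cap(-\pi,\pi]$. Then
\[
\sum_{|J|=k}z(J)^2=\sum_\theta D_k(\theta)|\hat z(\theta)|^2,\qquad
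D_k(\theta)=\frac{\sin^2(k\theta/2)}{\sin^2(\theta/2)},\quad D_k(0)=k^2 .
\]
So the quadratic part of $H$ is $\frac12\sum_{\theta\ne0}m(\theta)|\hat z(\theta)|^2$, where
\[
m(\theta)=\sum_{k\ge1}\frac{D_k(\theta)}{k^2}=\frac{|\theta|(2\pi-|\theta|)}{8\sin^2(\theta/2)} .
\]
Since $\prod_{j=1}^{n-1}2\sin(\pi j/n)=n$, we have
\begin{equation}\label{prodm}
\prod_{\theta\ne0}m(\theta)=\frac{(2\pi^2)^{n-1}}{n^2}\Big(\frac{n!}{n^n}\Big)^2
=\frac{(2\pi^2/e^2)^n}{\pi n}\big(1+O(n^{-1})\big).
\end{equation}

\subsection{Heuristic Prediction Based on the Quadratic Part}

Replace $H$ by its quadratic part and drop the constraint $z_i>-t$. By \eqref{prodm}, the Gaussian integral is asymptotically $\sqrt{\beta/2}$ times an exponential, just as in \eqref{dyson}. This prefactor comes from the pole of $m$ at $0$. A local constraint should not alter it, so it should cancel in \eqref{ratio}.

When $t$ is small, the constraint adds about $t^{-2}$ to the stiffness $\beta m(\theta)$ of each mode. It competes with the pole when $\tau$ is of order one. The proofs below do not use these heuristics.

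\subsection{Dividing the Range into Three Regions}

Until the end of Section 5, $N$ is large, $N\le n\le2N$, and
\[
B=(\log N)^2,\qquad R=\lfloor N/B^4\rfloor .
\]
The positive constants $c,C$ depend only on $\beta$. The \emph{dilute region} is $s\le1/R$, the \emph{dense region} is $t\le N^{-7/16}$, and the \emph{middle region} is the rest.

The dilute region is immediate. The two-point function at angular distance $\vartheta$ is at most $Cn^2(n\vartheta)^\beta$. This is the case of two points in \cite[Lemma 2.4]{Xu}, and it also follows from the Cauchy--Schwarz inequality and the Morris integral. Hence
\[
1-P_n(s)\le Cns^{\beta+1}\le B^CN^{-\beta},
\]
and Theorem~\ref{lin} holds with $A=0$.

\section{The Dense Region}

\begin{lem}\label{denselem}
If $t\le N^{-7/16}$, then
\begin{equation}\label{dense}
Y_n(t)=\sqrt{\frac\beta2}\;\Gamma^*(\tau)\,(et)^n\,
e^{\tau(\log(\pi\beta t^2)-2)}\big(1+O(B^CN^{-1/8})\big).
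\end{equation}
\end{lem}

\begin{proof}
Let $1+\xi_1,\dots,1+\xi_n$ be independent standard exponentials conditioned to have sum $n$. Then
\begin{equation}\label{simplex}
Y_n(t)=t^{n-1}\frac{n^n}{n!}\,Ee^{-\beta H(t\xi)} .
\end{equation}
For $\beta/2\le b\le2\beta$ we first compare
\[
Q(b)=E\exp\Big(-\frac{bt^2}2\sum_{\theta\neq0}m|\hat\xi|^2\Big)
\quad\text{with}\quad
G(b)=\prod_{\theta\ne0}(1+bt^2m)^{-1/2}.
\]
Since $G(b)\ge\exp(-CN^{1/8}\log N)$, additive errors of size $\exp(-cBN^{1/8})$ are negligible.

Let $\eta$ be a centered Gaussian vector with $\sum\eta_j=0$, whose covariance is circulant with eigenvalues $bt^2m(\theta)$ for $\theta\neq0$. Then $Q(b)=Ee^{i\langle\eta,\xi\rangle}$. Fourier inversion in the sum of the exponentials gives
\[
\frac{n^ne^{-n}}{n!}\,Q(b)=\frac1{2\pi}\int_{\mathbb R}E\prod_j\chi(\eta_j+p)\,dp,
\qquad \chi(u)=\frac{e^{-iu}}{1-iu}.
\]

Put $\omega=BN^{-3/8}$. We have $E\eta_j^2\le CN^{-7/8}\log N$, and always $\int\prod_j|\chi(\eta_j+p)|\,dp\le\pi$. So the event $\max|\eta_j|>\omega$ is negligible. Off that event the range $|p|>2\omega$ is negligible too, because there the integrand is at most $(1+p^2/4)^{-n/2}$ in modulus. Both remarks also apply with $e^{-u^2/2}\le|\chi(u)|$ in place of $\chi$. On what remains,
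\[
\prod_j\chi(\eta_j+p)=e^{-|\eta|^2/2-np^2/2}\big(1+O(n\omega^3)\big).
\]
Since $Ee^{-|\eta|^2/2}=G(b)$, we obtain $Q(b)=G(b)(1+O(B^3N^{-1/8}))$.

Next let $\Lambda=BN^{1/8}$. The event $\max|\xi_i|>\Lambda$ has probability at most $n(1-\Lambda/n)^{n-1}$, which is negligible. Off it, $H(t\xi)$ equals its quadratic part times $1+O(t\Lambda)$. Changing $b$ by $O(t\Lambda)$ changes $\log G(b)$ by $O(\Lambda t^3n\log n)=O(N^{-1/8})$. Thus
\[
Ee^{-\beta H(t\xi)}=G(\beta)\big(1+O(B^3N^{-1/8})\big).
\]

It remains to evaluate $G(\beta)$. The function $m(\theta)-\pi/\theta-\pi/(2\pi-\theta)$ is smooth on $[0,2\pi]$, and two integrations by parts show that its mean is $1-\log2\pi$. With $\gamma$ denoting Euler's constant, it follows that
\[
\frac1n\sum_{\theta\ne0}m(\theta)=\log\frac{en}{2\pi}+\gamma+O(n^{-1}).
\]
Also $\beta t^2m(2\pi j/n)=\tau/j+O(t^2)$ for $1\le j\le n/2$. We write $\log(1+x)=x+(\log(1+x)-x)$ and use the Weierstrass product for $\Gamma$ on the second part. This gives
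\[
\log G(\beta)=\log\Gamma(1+\tau)-\tau\log\frac{en}{2\pi}+O(t^2+nt^4\log n).
\]
Substitution in \eqref{simplex} yields \eqref{dense}.
\end{proof}

By \eqref{ratio} and \eqref{dyson}, this proves Theorem~\ref{lin} in the dense region.

\section{The Middle Region}

Now $s>1/R$ and $t>N^{-7/16}$, so $\log\Gamma^*(\tau)=O(1/(Nt^2))$. By \eqref{dyson} it is enough to prove
\begin{equation}\label{goal}
\log Y_n(t)=nA'+\frac12\log\frac\beta2+O\Big(\frac{B^C}{Nt^2}\Big)
\end{equation}
for some $A'=A'(N,t)$.

\subsection{Controlling the Large Displacements}

Define $\tilde\phi_k$ on $\mathbb R$ by $\tilde\phi_k(0)=\tilde\phi_k'(0)=0$ and $\tilde\phi_k''(v)=x^{-2}$, where $x$ is the point of $[\max(k-B,s),\,k+B]$ nearest to $k+v$. If all $z_i>-t$, then $|J|+z(J)>s$. So $\tilde\phi_{|J|}$ and $\phi_{|J|}$ agree at $z(J)$ whenever $|z(J)|\le B$.

Let $\tilde Y_n$ be the integral in \eqref{ratio} with $H$ replaced by
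\[
\tilde H=\sum_{|J|\le R}\tilde\phi_{|J|}(z(J))+\sum_{|J|>R}\frac{z(J)^2}{2|J|^2}.
\]

\begin{lem}\label{trunc}
$\log Y_n(t)=\log\tilde Y_n+O(B^C/N)$.
\end{lem}

\begin{proof}
Let $\Omega_r$ be the part of the domain where $|z(J)|\le rB$ for all $J$. On $\Omega_1$,
\begin{equation}\label{HH}
|H-\tilde H|\le Cn\sum_{k>R}(B/k)^3\le B^C/N .
\end{equation}

The Hessian of $\tilde H$ dominates the circulant matrix with eigenvalues $\sum_k(k+B)^{-2}D_k(\theta)$. Keeping only the terms $k\le\lceil2\pi\max(B,1/|\theta|)\rceil$, we see that
\[
\sum_k\frac{\sin^2(k\theta/2)}{(k+B)^2}\ge\frac{c}{\max(B,1/|\theta|)} .
\]
Under the probability measure proportional to $e^{-\beta\tilde H}$, each $z(J)$ has mean zero by cyclic symmetry. By \eqref{BL} it is sub-Gaussian, with variance parameter at most $Cn^{-1}\sum_{\theta\ne0}\max(B,1/|\theta|)\le CB$. On $S=0$ there are at most $n^2$ distinct variables $z(J)$. So the complement of $\Omega_{1/2}$ has probability at most $e^{-cB}$.

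Let $y(r)=\log\int_{\Omega_r}e^{-\beta H}$. By \eqref{HH}, we have $y(1)=\log\tilde Y_n+O(B^C/N)$ and $y(1)-y(1/2)\le Ce^{-cB}$. By Pr\'ekopa's theorem $y$ is concave, so
\[
0\le y(n)-y(1)\le Cne^{-cB}.
\]
Since $\Omega_n$ is the whole domain, $y(n)=\log Y_n(t)$.
\end{proof}

\subsection{Estimating the Variances}

We now release the constraint $S=0$. Put
\begin{equation}\label{mstar}
m_*(\theta)=\sum_{k\le R}k^{-2}D_k(\theta)\ \ge\ c\min(R,1/|\theta|).
\end{equation}
For an even function $w\ge m_*$ on the frequencies, define
\begin{align*}
H_w(z)&=\sum_{|J|\le R}\tilde\phi_{|J|}(z(J))+\frac12\sum_\theta\big(w(\theta)-m_*(\theta)\big)|\hat z(\theta)|^2,\\
W(w)&=\min_{p\in\mathbb R}\ \log\int_{(-t,\infty)^n}e^{-\beta H_w-pS}\,dz .
\end{align*}
The function being minimized is smooth and strictly convex in $p$. It tends to infinity at both ends, because $S$ takes both signs. Let $E_w$ denote expectation for the corresponding probability measure at the minimizing $p$. Then $E_wS=0$, so $E_wz_j=0$ for every $j$.

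\begin{lem}\label{var}
The estimate
\[
\Big|\beta E_w|\hat z(\theta)|^2-\frac1{w(\theta)}\Big|\le\frac{B^C}{t^2w(\theta)^2}
\]
holds for $\theta=0$. If $\sum_\theta w(\theta)\le nB$, it holds for every $\theta$.
\end{lem}

\begin{proof}
\emph{Upper bound.} The Hessian of $H_w$ dominates the circulant matrix with eigenvalues
\[
w^-=w-\sum_{k\le R}\big(k^{-2}-(k+B)^{-2}\big)D_k .
\]
We have $w-w^-\le\sum_{k\le R}2B/k\le B^2$ and $w^-\ge w/(1+B)^2$. By \eqref{BL},
\[
\beta E_w|\hat z|^2\le 1/w^-\le 1/w+B^C/w^2 .
\]
The same inequality shows that the covariance matrix of $z$ is at most $CB^2$ times the identity. With \eqref{mstar} it also gives, for $|J|=k\le R$,
\begin{equation}\label{zJ}
E_wz(J)^2\le\frac{CB^2}n\sum_\theta D_k(\theta)\Big(\frac1R+|\theta|\Big)\le B^C .
\end{equation}

\emph{Lower bound.} We use the Cram\'er--Rao argument. Let $h_j=\cos j\theta$, so that $|h|^2\ge n/2$, and set
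\[
U=\beta H_w+pS,\qquad v_j=h_j(1+z_j/t),\qquad \Delta=v\cdot\nabla U-\operatorname{div}v .
\]
Since $v_j$ vanishes on the wall $z_j=-t$, integration by parts gives $E_w[\Delta F]=E_w[v\cdot\nabla F]$ with no boundary term. Take $F=\langle h,z\rangle$, and then $F=\Delta$. In the second case, integrate by parts once more along the field $(h_jv_j/t)_j$. We get
\begin{equation}\label{CR}
E_w[\Delta\langle h,z\rangle]=|h|^2,\qquad
E_w\Delta^2=\beta E_w\langle v,\nabla^2H_w\,v\rangle+|h|^2/t^2 .
\end{equation}

Let $\mathsf M$ be the circulant matrix with eigenvalues $w$. Then
\[
\langle v,\nabla^2H_w\,v\rangle=\langle v,\mathsf Mv\rangle
+\sum_{|J|\le R}\big(\tilde\phi_{|J|}''(z(J))-|J|^{-2}\big)v(J)^2 .
\]
The first term has mean $w(\theta)|h|^2+t^{-2}E_w\langle hz,\mathsf M\,hz\rangle$, where $hz=(h_jz_j)_j$. The last expectation is at most $CB^2\sum w$. When $\theta=0$ it equals $\sum wE_w|\hat z|^2$, which is at most $CB^2n$ with no assumption on $\sum w$.

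In the second term, $|v(J)|\le k+z(J)/t$ for $|J|=k$. If $k>2B$, then $\tilde\phi_k''-k^{-2}\le CB/k^3$, and $E_wv(J)^2\le k^2+B^C/t^2$ by \eqref{zJ}. If $k\le2B$, put $x=k+z(J)$. Then $t|v(J)|\le x$ and $x^2\tilde\phi_k''(z(J))\le1+x^2$. So the second term has mean at most $nB^C/t^2$.

Altogether $E_w\Delta^2\le(\beta w(\theta)+B^C/t^2)|h|^2$. By cyclic symmetry, \eqref{CR} and the Cauchy--Schwarz inequality,
\[
E_w|\hat z(\theta)|^2=\frac{E_w\langle h,z\rangle^2}{|h|^2}\ge\frac1{\beta w(\theta)+B^C/t^2},
\]
which gives the lower bound.
\end{proof}

\subsection{Removing the Long Blocks}

We move the total weight of the long blocks onto the lengths in $(R,2R]$. Put
\[
a_k=k^{-2}\quad(k\le R),\qquad a_k=\frac1R\sum_{l>R}l^{-2}\quad(R<k\le2R),\qquad a_k=0\quad(k>2R),
\]
and let $m_0=\sum_ka_kD_k$. For $k\le2R$ we have $k^{-2}\le a_k\le4k^{-2}$. The sequence $k^{-2}-a_k$ has sum zero and total variation $O(R^{-2})$. Summation by parts therefore gives
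\begin{equation}\label{mm}
|m(\theta)-m_0(\theta)|\le\frac C{|\theta|}\min\Big(1,\frac1{R^2\theta^2}\Big),\qquad\theta\ne0 .
\end{equation}

\begin{lem}\label{interp}
\[
\log\tilde Y_n=W(m_0)+\frac12\sum_\theta\log m_0-\frac12\sum_{\theta\ne0}\log m-\frac12\log\frac{2\pi n}\beta+O\Big(\frac{B^C}{Nt^2}\Big).
\]
\end{lem}

\begin{proof}
Along a smooth path of functions $w$,
\[
dW=-\frac\beta2\sum_\theta E_w|\hat z(\theta)|^2\,dw(\theta).
\]
The variation of $p$ does not contribute, since $p$ is a minimizer. Lemma~\ref{var} compares this with $-\frac12\sum_\theta d\log w(\theta)$.

First move $w$ linearly from $m_0$ to $m$ at the nonzero frequencies, keeping $w(0)=m_0(0)\asymp R$. On this path $\sum w\le Cn\log n$. By \eqref{mstar} and \eqref{mm}, the total error is at most
\[
\frac{B^C}{t^2}\sum_{\theta\ne0}\frac1{R^2|\theta|}\le\frac{B^{C'}}{Nt^2}.
\]
Call the endpoint $w_1$. Then $H_{w_1}=\tilde H$ on $S=0$.

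Next increase $w(0)$ by an amount $L$, reaching $w_{1,L}$. The error is at most $B^C/(t^2R)$, uniformly in $L$. Let $\varrho(S)$ be the integral of $e^{-\beta H_{w_1}}$ over the slice with sum $S$. It is integrable and continuous at $0$, with $\varrho(0)=\tilde Y_n$. Since $|\hat z(0)|^2=S^2/n$,
\[
e^{W(w_{1,L})}=\min_p\int\varrho(S)\,e^{-pS-\beta LS^2/2n}\,dS\ \sim\ \tilde Y_n\sqrt{\frac{2\pi n}{\beta L}}\qquad(L\to\infty).
\]
For the upper bound here, take $p=0$. For the lower bound, use
\[
\varrho(S)e^{-pS}+\varrho(-S)e^{pS}\ge2\sqrt{\varrho(S)\varrho(-S)} .
\]
Adding the two paths and letting $L\to\infty$ proves the lemma.
\end{proof}

\subsection{The Finite Range Model}

We have $H_{m_0}=\sum_{|J|\le2R}\psi_{|J|}(z(J))$, where $\psi_k=\tilde\phi_k$ for $k\le R$ and $\psi_k(v)=a_kv^2/2$ otherwise. These $C^2$ functions do not depend on $n$. Because $s>1/R$, they satisfy
\begin{equation}\label{psi}
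\psi_k(0)=\psi_k'(0)=0,\qquad
\frac1{(k+B)^2}\le\psi_k''\le
\begin{cases}R^2,&k\le2B,\\ 4/k^2,&k>2B.\end{cases}
\end{equation}

\begin{lem}\label{finite}
Let $\psi_1,\dots,\psi_{2R}$ satisfy \eqref{psi}, let $0<t\le\infty$, and let $|p|\le N^C$. Put
\[
\Xi_n=\int_{(-t,\infty)^n}\exp\Big(-\beta\sum_{|J|\le2R}\psi_{|J|}(z(J))-pS\Big)dz .
\]
Then $|n^{-1}\log\Xi_n-N^{-1}\log\Xi_N|\le e^{-cB}$ for $N\le n\le2N$.
\end{lem}

\begin{proof}
Replace the wall by a convex $C^2$ one-site potential, with bounded second derivative, which vanishes exactly on $[-t,\infty)$. Our bounds will not depend on this potential. So we may multiply it by a constant tending to infinity at the end.

Consider the model on a ring of $n$ sites, or on a path of at most $2N+2$ sites. On a path we keep only the blocks contained in it. Mark two bonds at distance at least $N/3$. Let $F_1$ and $F_2$ be the sums of the terms $\psi_{|J|}(z(J))$ whose blocks cross the first and the second bond. Multiply these terms by $\alpha_1,\alpha_2\in[0,1]$ respectively, and call the resulting density $e^{-U}$.

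Thus each block has a weight $\alpha_J\in\{1,\alpha_1,\alpha_2\}$. Single sites have weight $1$, and $\alpha_{J'}\ge\alpha_J$ if $J'\subset J$. Put $c_J=\alpha_J\psi''_{|J|}(z(J))$.

We claim that $|\Cov(F_1,F_2)|\le e^{-cB}$. Let $d$ be the diagonal matrix with entries $d_j=\exp(r_j/(RB^3))$, where $r_j$ is the distance from $j$ to the sites on which $F_1$ depends. Let $u$ be any vector and let $J$ start at $i$. Summation by parts shows that $d_i^{-1}(du)(J)$ and $d_i(d^{-1}u)(J)$ each differ from $u(J)$ by at most
\[
e_J=\frac C{RB^3}\sum_{J'}|u(J')| ,
\]
where $J'$ runs over the proper terminal segments of $J$. Hence
\[
(du)(J)\,(d^{-1}u)(J)\ge\tfrac12u(J)^2-3e_J^2 .
\]
By \eqref{psi}, $(l+B)^2\sum_{l<k\le2R}k\sup\psi_k''\le CR^2B^4$ for every $l$. The Cauchy--Schwarz inequality then gives $\sum c_Je_J^2\le CB^{-2}\sum c_Ju(J)^2$. Consequently
\[
\langle du,\nabla^2U\,d^{-1}u\rangle\ge\frac\beta4\sum_Jc_Ju(J)^2\ge\frac{c}{B^2}|u|^2 .
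\]

The mean of $z\cdot\nabla U$ is the number of sites, and $z\cdot\nabla U\ge cB^{-2}|z|^2-|pS|$. So $E|z|^2\le N^C$, and hence $E|\nabla F_i|^2\le N^C$. We have $d_j=1$ on the sites of $F_1$, and $d_j\ge e^{B/4}$ on those of $F_2$. The claim now follows from \eqref{HS}.

The mixed derivative of $\log\int e^{-U}$ in $\alpha_1,\alpha_2$ is $\beta^2\Cov(F_1,F_2)$. We integrate it over $[0,1]^2$. Let $o_l$ be the logarithm of the partition function of a path of $l$ sites. Marking the two end bonds of a path gives
\[
o_{l+2}-2o_{l+1}+o_l=O(e^{-cB}),\qquad N/3\le l\le2N .
\]
So $o_l=A_1l+A_0+O(e^{-cB})$ in this range, with a smaller $c$. Marking two opposite bonds of the ring gives
\[
\log\Xi_n=2o_n-o_{\lfloor n/2\rfloor}-o_{\lceil n/2\rceil}+O(e^{-cB})=A_1n+O(e^{-cB}).\qedhere
\]
\end{proof}

\section{Review of Case 1}

We can now prove \eqref{goal}. In the proof of Lemma~\ref{var}, take $w=m_0$ and $\theta=0$. The identity $E_w\Delta=0$ reads
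\[
np=\frac nt-\beta E_w\sum_j\Big(1+\frac{z_j}t\Big)\partial_jH_{m_0}.
\]
Since $E_w|z|^2\le CB^2n$, the minimizing $p$ satisfies $|p|\le N^C$ for every $n\in[N,2N]$. Lemma~\ref{finite} is uniform in such $p$. Therefore $W(m_0)$ is a constant multiple of $n$, up to $O(e^{-cB})$.

The same holds for $\sum_\theta\log m_0$, by Lemma~\ref{finite} with $\psi_k(v)=a_kv^2/2$, $t=\infty$ and $p=0$. By \eqref{prodm}, the two remaining terms in Lemma~\ref{interp} add up to
\[
-\frac n2\log\frac{2\pi^2}{e^2}+\frac12\log\frac\beta2+O(n^{-1}).
\]
With Lemma~\ref{trunc}, this proves \eqref{goal}.

The table collects the errors in $\log P_n(s)$. Each is $O(\delta_N)$ in its region, so Theorem~\ref{lin} is proved.

\begin{center}
\begin{tabular}{|l|l|c|}
\hline
region & source of error & size\\ \hline
dilute & presence of a close pair & $B^CN^{-\beta}$\\
dense & Gaussian approximation & $B^CN^{-1/8}$\\
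middle & replacing $H$ by $\tilde H$ & $B^C/N$\\
middle & long blocks and the constraint $S=0$ & $B^C/(Nt^2)$\\
middle & finite range model & $e^{-cB}$\\
all & Stirling's formula in $n$ & $1/N$\\ \hline
\end{tabular}
\end{center}

\section{Case 2: Universal Unitary Ensembles}

\subsection{Facts About the Projection Kernel}

Multiply all positions by $n$, so that $I_n$ becomes an interval $I$ of length $M$. Let $I^+$ be its $4$-neighborhood. In the CUE case, distances are measured along the circle.

The eigenvalues have density $|\Omega|^2/n!$, where $\Omega=\det[\varphi_j(x_k)]$ and the $\varphi_j$ form an orthonormal basis of an $n$-dimensional space $\mathcal H$ of smooth functions. Let $K$ be the kernel of the projection onto $\mathcal H$. Let $\rho(x,r)$ be the two-point function at $x\pm r/2$. We need two facts:
\begin{gather}
|\partial_x^j\partial_y^kK(x,y)|\le\frac{C_{jk}}{1+|x-y|}\qquad(x,y\in I^+),\label{K1}\\
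\rho(x,r)=\frac{\pi^2\Psi^4}3r^2-\frac{2\pi^4\Psi^6}{45}r^4+O\Big(\frac{r^2}n+r^6\Big)\qquad(x\in I,\ 0\le r\le1),\label{K2}
\end{gather}
where $\Psi=\Psi(x/n)$.

For the CUE both follow from the explicit kernel. For the UUE, \eqref{K1} is the derivative bound proved in \cite{Vin}. The Christoffel--Darboux formula and the bulk asymptotics of \cite{DKMVZ}, in the differentiated form given in \cite{Vin}, yield
\[
K(x+u,x+v)=\frac{\sin\pi\Psi(u-v)}{\pi(u-v)}+O(n^{-1})
\]
for bounded $u,v$, together with all derivatives. This implies \eqref{K2}, since $\rho$ vanishes to second order at $r=0$.

\subsection{Deleting an Eigenvalue}

For an antisymmetric function $\Phi$ of $k$ variables, put
\[
\|\Phi\|^2=\frac1{k!}\int|\Phi|^2,\qquad (a_u\Phi)(X)=\Phi(u,X),\qquad
a(\varphi)\Phi=\int\overline{\varphi(u)}\,a_u\Phi\,du .
\]
The annihilation operator $a(\varphi)$ has norm at most $\|\varphi\|_2$, and its adjoint is $\Theta\mapsto\varphi\wedge\Theta$. If $\Phi$ lies in the exterior algebra $\bigwedge\mathcal H$, then so does
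\begin{equation}\label{repro}
\partial_u^ja_u\Phi=a\big(\partial_u^jK(\cdot,u)\big)\Phi .
\end{equation}

Fix $0<r\le\sigma$. Let $\A$ be the set of configurations which have no pair at distance at most $r$ with midpoint in $I$. Deleting a point preserves membership in $\A$. Write $\|\Phi\|_\A=\|1_\A\Phi\|$.

Call $\varphi\in\mathcal H$ \emph{localized at} $x$ if $|\varphi^{(j)}(u)|\le C/(1+|u-x|)$ for $u\in I^+$ and $j\le2$. Put
\[
\varepsilon(x)=r^3\log M+\frac{r^{5/2}}{1+\dist(x,\partial I)} ,
\]
omitting the second term if $I$ is the whole circle.

\begin{lem}\label{delete}
If $\sigma^3\log M$ is small enough, there is a constant $L$ such that every $\Phi\in\bigwedge^k\mathcal H$, for every $k$, satisfies:
\begin{enumerate}
\item[(i)] $\|\partial_u^ja_u\Phi\|_\A\le L\|\Phi\|_\A$ for $u\in I^+$ and $j\le3$;
\item[(ii)] $\|a(\varphi)\Phi\|_\A\le\big(\|\varphi\|_2+C\varepsilon(x)\big)\|\Phi\|_\A$ if $\varphi$ is localized at $x\in I^+$.
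\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{K1}, the functions $\partial_u^jK(\cdot,u)$ with $j\le3$ are localized at $u$ and have norm at most some $C_0$. Take $L=2C_0$. We use induction on $k$, the case $k=0$ being trivial. Let $T<\infty$ be the supremum of the left side of (i).

Let $N_F$ count the points in a set $F\subset I^+$, and let $\Theta\in\bigwedge^{k-1}\mathcal H$. Write $N_F^2=N_F+N_F(N_F-1)$. Since $\A$ is closed under deletion, the inductive hypothesis gives
\begin{equation}\label{count}
\begin{split}
\|N_F\Theta\|_\A^2&\le\int_F\|a_u\Theta\|_\A^2\,du+\iint_{F^2}\|a_va_u\Theta\|_\A^2\,du\,dv\\
&\le\big(L^2|F|+L^4|F|^2\big)\|\Theta\|_\A^2 .
\end{split}
\end{equation}

Fix $X\in\A$ and put $h(u)=\overline{\varphi(u)}\Phi(u,X)$. By antisymmetry, $h$ vanishes at each point of $X$. Adding $u$ to $X$ takes us out of $\A$ exactly when $u$ lies in one of the sets
\[
\Sigma_y=\{u:\ |u-y|\le r,\ (u+y)/2\in I\},\qquad y\in X .
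\]
Thus
\begin{equation}\label{split}
1_\A\,a(\varphi)\Phi=a(\varphi)(1_\A\Phi)+1_\A\int_{\bigcup_y\Sigma_y}h .
\end{equation}

There are three cases for a nonempty $\Sigma_y$. The suprema below are over $[y-2r,y+2r]$.
\begin{itemize}
\item The point $y$ lies in the set $F_0$ of points within $r$ of $\partial I$. Then $\int_{\Sigma_y}|h|\le r^2\sup|h'|$.
\item Another point of $X$ is within $2r$ of $y$. Then $h$ has two zeros nearby, and $\int_{\Sigma_y}|h|\le Cr^3\sup|h''|$.
\item Otherwise $\Sigma_y=[y-r,y+r]$, and it meets no other $\Sigma_{y'}$. The linear part of $h$ integrates to zero, so $|\int_{\Sigma_y}h|\le r^3\sup|h''|$.
\end{itemize}

Cover the $1$-neighborhood of $I$ by consecutive unit intervals $Q$, and let $Q^*$ be the $1$-neighborhood of $Q$. We use $\sup_{Q^*}|g|\le\int_{Q^*}(|g|+|g'|)$ and the localization of $\varphi$. The integral in \eqref{split} is then at most
\[
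C\sum_Q\frac{r^3N_Q(X)+r^2N_{Q\cap F_0}(X)}{1+\dist(x,Q)}\sum_{j\le3}\int_{Q^*}|\partial_u^j\Phi(u,X)|\,du
\]
in modulus. Apply Minkowski's inequality, and then \eqref{count} with $\Theta=\partial_u^ja_u\Phi$. Since $|F_0|\le4r$, we obtain
\begin{equation}\label{boot}
\|a(\varphi)\Phi\|_\A\le\|\varphi\|_2\|\Phi\|_\A+C(L+L^2)\,\varepsilon(x)\,T .
\end{equation}

By \eqref{repro}, this gives $T\le C_0\|\Phi\|_\A+T/2$ once $\sigma^3\log M$ is small enough, independently of $k$. That is (i). Inserting it in \eqref{boot} gives (ii).
\end{proof}

\subsection{Proof of Theorem \ref{univ}}

Let $P(r)=\|\Omega\|_\A^2=\Pr(nZ_n>r)$. For $x\in I$ put $\Theta_x=a_{x+r/2}\,a_{x-r/2}\,\Omega$.

The functions $K(\cdot,x-\frac r2)$ and $r^{-1}\big(K(\cdot,x+\frac r2)-K(\cdot,x-\frac r2)\big)$ are localized at $x$ and have bounded norms. Their Gram determinant is $\rho(x,r)/r^2$, which is bounded below by \eqref{K2}. So the Gram--Schmidt process turns them into orthonormal functions $\varphi_1,\varphi_2$ localized at $x$, and
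\[
\Theta_x=\sqrt{\rho(x,r)}\;a(\varphi_2)a(\varphi_1)\Omega .
\]

Extending $\varphi_1,\varphi_2$ to an orthonormal basis of $\mathcal H$ shows that $\Omega=\varphi_1\wedge\varphi_2\wedge a(\varphi_2)a(\varphi_1)\Omega$. Since $\A$ is closed under deletion, $1_\A(\varphi\wedge\Theta)=1_\A(\varphi\wedge1_\A\Theta)$. So wedging with a unit vector does not increase $\|\cdot\|_\A$. This gives the first inequality below, and Lemma~\ref{delete}(ii) gives the second:
\begin{equation}\label{palm}
\rho(x,r)P(r)\le\|\Theta_x\|_\A^2\le\big(1+C\varepsilon(x)\big)\rho(x,r)P(r).
\end{equation}

The closest pair is almost surely unique. Using its midpoint and separation as coordinates, we see that $P$ is absolutely continuous and
\[
-P'(r)=\int_I\|1_{\A_x}\Theta_x\|^2dx .
\]
Here $\A_x$ consists of those $X\in\A$ which form no forbidden pair with the points $x\pm r/2$.

A configuration in $\A\setminus\A_x$ has a point within $2r$ of $x$. Also $a_u\Theta_x=0$ at $u=x-r/2$. By Lemma~\ref{delete}(i) with $j=1$,
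\[
0\le\|\Theta_x\|_\A^2-\|1_{\A_x}\Theta_x\|^2\le\int_{x-2r}^{x+2r}\|a_u\Theta_x\|_\A^2\,du\le Cr^3\|\Theta_x\|_\A^2 .
\]
Combining this with \eqref{palm} and $\rho\le Cr^2$, we find
\[
-P'(r)=P(r)\left(\int_I\rho(x,r)\,dx+O\big((Mr^5+r^{9/2})\log M\big)\right).
\]

Integrate from $0$ to $\sigma$, using $P(0)=1$, \eqref{K2} and $M\le Cn$. This gives Theorem~\ref{univ} with an extra error $O(\sigma^{11/2}\log M)$. That quantity is at most $M\sigma^6\log M$ if $\sigma\ge M^{-2}$, and at most $\sigma^3$ otherwise. \qed

\subsection{Proof of Corollary \ref{range}}

The event $X_n>x$ corresponds to $\sigma\asymp xM^{-1/3}$. Uniformly for $x\le M^{2/15}$, Theorem~\ref{univ} reads
\[
\log\Pr(X_n>x)=-x^3+\kappa_nx^5+O(M^{-1/5}\log M),\qquad \kappa_n\asymp M^{-2/3}.
\]
For the CUE on the whole circle, $\kappa_n=\frac2{25}(9\pi/n)^{2/3}$. The term $\kappa_nx^5$ tends to zero exactly when $x=o(M^{2/15})$. This proves the first assertion.

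For the second, take the whole circle, $\sigma=2\pi s$ and $n=\lceil s^{-6}\rceil$. Theorem~\ref{circ} gives $f_2(s)=-n^{-1}\log P_n(s)+O(s^6)$, and Theorem~\ref{univ} evaluates the right side. \qed

\section{Appendix: Convexity Inequalities}

Pr\'ekopa's theorem states that a marginal of a log-concave function is log-concave; see \cite{BL}.

Let $e^{-U}$ be a probability density on a convex subset of a Euclidean space, with $\nabla^2U\ge\mathsf M$ for a constant positive definite matrix $\mathsf M$. The Brascamp--Lieb inequality \cite{BL} gives the first of the bounds
\begin{equation}\label{BL}
\operatorname{Var}\langle h,z\rangle\le\langle h,\mathsf M^{-1}h\rangle,\qquad
\log Ee^{\langle h,z-Ez\rangle}\le\tfrac12\langle h,\mathsf M^{-1}h\rangle .
\end{equation}
The second follows by applying the first to exponential tilts of the measure.

Now let $U$ be $C^2$ and uniformly convex on the whole space, with bounded Hessian. Suppose that a positive diagonal matrix $d$ satisfies $\langle du,\nabla^2U\,d^{-1}u\rangle\ge\kappa|u|^2$ everywhere, for some $\kappa>0$. If $F$ and $G$ have Lipschitz gradients, then
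\begin{equation}\label{HS}
|\Cov(F,G)|\le\kappa^{-1}\big(E|d\nabla F|^2\big)^{1/2}\big(E|d^{-1}\nabla G|^2\big)^{1/2}.
\end{equation}

To see this, let $(z_r)_{r\ge0}$ be the stationary Langevin diffusion for $e^{-U}$. The Helffer--Sj\"ostrand formula, in semigroup form, is
\[
\Cov(F,G)=\int_0^\infty E\langle\nabla G(z_r),\zeta_r\rangle\,dr,\qquad
\dot\zeta_r=-\nabla^2U(z_r)\zeta_r,\quad\zeta_0=\nabla F(z_0).
\]
The hypothesis, applied to $u=d\zeta_r$, gives $|d\zeta_r|\le e^{-\kappa r}|d\zeta_0|$. Then \eqref{HS} follows from the Cauchy--Schwarz inequality.

\end{document}
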